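\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\tF}{\widetilde{\mathcal F}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\DeclareMathOperator{\tr}{tr}

\title{Rate of convergence to the value in mixed strategies for\\ zero-sum stochastic differential games without Isaacs condition}
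\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study zero-sum stochastic differential games whose pay-off is given by a backward stochastic differential equation (BSDE) and which are played in mixed strategies along a partition $\pi$ of the time interval. Buckdahn, Li and Quincampoix proved that the lower and the upper value converge to a common limit as $|\pi|\to0$, without a rate, provided that the diffusion coefficient is uncontrolled or the driver is linear in $z$. We drop this proviso and prove uniform convergence on $[0,T]\times\R^d$ at the rate $|\pi|^{1/(22(d+2))}$, for controlled and possibly degenerate diffusions. We identify the two limits. They can differ for the projected BSDE used by those authors, and they always coincide for the BSDE in the full filtration. For an uncontrolled diffusion coefficient the rate is $|\pi|^{1/2}$, and this is optimal. The main tool is a quantitative comparison principle, which gives an algebraic error bound for monotone schemes for degenerate, nonconvex, second order Isaacs equations in every dimension.
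\end{abstract}

\section{Introduction}

We consider two players who steer the stochastic differential equation
\begin{equation}\label{sde}
dX_s=b(s,X_s,u_s,v_s)\,ds+\sigma(s,X_s,u_s,v_s)\,dB_s,\quad s\in[t,T],\qquad X_t=x\in\R^d,
\end{equation}
by controls with values in compact metric spaces $\sU$ and $\sV$. Player 1 maximizes and Player 2 minimizes the initial value of a BSDE with terminal condition $\Phi(X_T)$ and driver $f(s,X_s,y,z,u_s,v_s)$.

Under Isaacs condition such games have a value; see Fleming and Souganidis \cite{FS} and, for pay-offs given by a BSDE, Buckdahn and Li \cite{BL}. Without it the players have to randomize. Extending their work \cite{BLQ0} on deterministic games, Buckdahn, Li and Quincampoix \cite{BLQ} let each player draw a private random variable on each interval of a partition $\pi$, and reveal the draws at the end of the interval. Their main result \cite[Theorem 4.1]{BLQ} assumes that
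\begin{equation}\label{cond}
\sigma\ \text{does not depend on }(u,v),\qquad\text{or}\qquad f=f_0(s,x,y,u,v)+f_1(s)z .
\end{equation}
It states that the lower and upper values $W^\pi$, $U^\pi$ converge locally uniformly, as the mesh $|\pi|$ tends to zero, to the viscosity solution $V$ of
\begin{equation}\label{pde}
\partial_tV+H(t,x,V,\nabla V,D^2V)=0\ \text{ on }[0,T)\times\R^d,\qquad V(T,\cdot)=\Phi,
\end{equation}
with
\begin{equation}\label{ham}
H(t,x,y,p,A)=\sup_{\mu\in\cP(\sU)}\inf_{\nu\in\cP(\sV)}\int\Big(\tfrac12\tr(\sigma\sigma^*A)+pb+f(t,x,y,p\sigma,u,v)\Big)\,\mu(du)\nu(dv).
\end{equation}
The proof is by compactness and gives no rate. For classical pay-offs, S\^irbu \cite{Si} obtained a value by mixing in continuous time. Other models without Isaacs condition are studied in \cite{HS,So}.

The question of a rate belongs to the theory of monotone approximation schemes, whose convergence is due to Barles and Souganidis \cite{BS}. Rates are known for first order equations \cite{CL}. For degenerate equations of second order which are convex or concave they go back to Krylov \cite{K99}; see also \cite{BJ,JPR}. Without convexity, Caffarelli and Souganidis \cite{CS}, Turanova \cite{T} and Krylov \cite{K14} obtained algebraic rates under uniform ellipticity. For degenerate nonconvex equations there are results for special structures \cite{J} and for nonlocal equations of order less than two \cite{BCJ}. To our knowledge, no rate was known for general degenerate Isaacs equations of second order (see \cite[Section 7]{DJ}). Equation \eqref{pde} is of this kind.

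Our objective is to obtain such a rate and to settle the role of \eqref{cond}. Assuming neither \eqref{cond}, nor ellipticity, nor convexity, we prove in Theorem \ref{main} that
\begin{equation}\label{rate}
\sup_{[0,T]\times\R^d}\big(|W^\pi-W|+|U^\pi-U|\big)\le C|\pi|^{\gamma},\qquad \gamma=\frac1{22(d+2)},
\end{equation}
where $W$ and $U$ solve two explicit Isaacs equations. Under \eqref{cond} we have $W=U=V$. The BSDE of \cite{BLQ} is projected on the information common to both players, and for this BSDE the conclusion $W=U$ can fail without \eqref{cond}. We give an example and a necessary and sufficient condition. If the BSDE is solved in the full filtration, then $W=U=V$ always. When $\sigma$ is uncontrolled we improve $\gamma$ to $1/2$, which is best possible for $d\ge2$. We do not determine the best exponent for controlled $\sigma$.

The proof of \eqref{rate} rests on a comparison principle, with error $\tau^\gamma$, for sub- and supersolutions along a time grid of step $\tau$. These are a variant of the $\delta$-viscosity solutions of \cite{CS,T}. We join a lower and an upper scheme by a one-parameter family of schemes and estimate the variation of the solution along the family, in the spirit of Evans' adjoint method \cite{Ev}. The solutions are kept in $C^{1,1}$ by a regularization of Lasry--Lions type \cite{LL}. The two schemes differ appreciably only where the solution is far from every quadratic polynomial at the scale $\sqrt\tau$. In \cite{CS,T} this set is controlled by $W^{2,\varepsilon}$ estimates for the derivatives of the solution, with an exponent that degenerates with the ellipticity. We use instead a volume argument of Alexandrov's type, in a discrete form reminiscent of \cite{KT}. The new point is that the barriers are not only tilted but also translated. Where the solution is far from quadratic, only a thin slab of translations can produce a contact, and this gains a factor $\sqrt\tau$ in the volume count.

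The paper is organized as follows. Section 2 describes the games and their Hamiltonians. Section 3, which is purely analytic, contains the comparison principle. In Section 4 we prove \eqref{rate} and discuss the existence of the value. Section 5 treats an uncontrolled diffusion coefficient.

\section{Preliminaries. The games along a partition}

We work in the setting of \cite[Section 2]{BLQ}. Let $B$ be a $d$-dimensional Brownian motion with completed filtration $(\F^B_s)$. Let $\zeta_k=(\zeta_{k,1},\zeta_{k,2})$, $k\ge1$, be independent standard Gaussian vectors, independent of $B$. For a partition $\pi=\{0=t_0<\dots<t_N=T\}$ and $s\in[t_{k-1},t_k)$ put
\[
\tF_s=\F^B_s\vee\sigma(\zeta_1,\dots,\zeta_{k-1}),\qquad \F^i_s=\tF_s\vee\sigma(\zeta_{k,i}),\qquad \F_s=\tF_s\vee\sigma(\zeta_k),
\]
and let $\tF_T=\F_T=\F_{T-}$. Thus $\F_{t_k-}=\tF_{t_k}$. The admissible controls of Player $i$ are the $(\F^i_s)$-predictable processes on $[t,T]$ with values in his control space.

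A \emph{strategy} $\beta$ of Player 2 maps controls of Player 1 to controls of Player 2 and has two properties, in which equalities hold $ds\,dP$-a.e. First, if $u=u'$ up to an $(\tF_s)$-stopping time with values in $\pi$, then $\beta(u)=\beta(u')$ up to that time. Second, if $u=u'$ on $[t,t_k]$, then $\beta(u)=\beta(u')$ on $[t,t_{k+1}]$. The strategies $\alpha$ of Player 1 are defined symmetrically. Each pair $(\alpha,\beta)$ determines a unique pair of controls with $u=\alpha(v)$ and $v=\beta(u)$ \cite[Lemma 2.1]{BLQ}.

We keep the standard assumptions of \cite{BLQ}. The coefficients $b$, $\sigma$, $\Phi$ are bounded, jointly continuous and uniformly Lipschitz in $x$. The driver $f$ is uniformly Lipschitz in $(x,y,z)$, bounded for $z=0$, and uniformly continuous when $z$ stays in a bounded set. We denote by $L\ge1$ a common bound for these bounds and Lipschitz constants.

Let $(\mathcal G_s)$ be one of the following filtrations:
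\[
\text{(P)}\quad \mathcal G_s=\tF_s\quad\text{(the projected case)},\qquad\qquad \text{(F)}\quad\mathcal G_s=\F_s\quad\text{(the full case)}.
\]
Given $(u,v)$ and the solution $X$ of \eqref{sde}, put $g(s,y,z)=E[f(s,X_s,y,z,u_s,v_s)\mid\mathcal G_s]$ and consider
\begin{equation}\label{bsde}
Y_s=\Phi(X_T)+\int_s^Tg(s',Y_{s'},Z_{s'})\,ds'-\int_s^TZ_{s'}\,dB_{s'}-(M_T-M_s).
\end{equation}
Here $(Y,Z,M)$ is $(\mathcal G_s)$-adapted and $M$ is a martingale orthogonal to $B$. Existence, uniqueness, the $L^2$ estimates and the comparison theorem are standard for such equations \cite{EPQ,CFS}. We define
\[
W^\pi(t,x)=\sup_\alpha\inf_\beta E[Y_t],\qquad U^\pi(t,x)=\inf_\beta\sup_\alpha E[Y_t].
\]
These functions are bounded uniformly in $\pi$, and $W^\pi\le U^\pi$. In case (P) they are the value functions of \cite{BLQ}, by Proposition 3.1 of that paper.

\begin{remark}\label{mixed}
On $(t_{k-1},t_k)$ an admissible control of Player $i$ is a function of $\zeta_{k,i}$ and of $(\tF_s)$-predictable data. Hence, given $\tF_s$, the pair $(u_s,v_s)$ has a product law $\mu_s\otimes\nu_s$, where $\mu$ and $\nu$ are $(\tF_s)$-predictable. Conversely, let $\mu$ be an $(\tF_s)$-predictable process with values in a countable subset of $\cP(\sU)$. For each element $\mu'$ of this subset fix a Borel map $\iota_{\mu'}:\R\to\sU$ which carries the Gaussian law to $\mu'$. Then $u_s=\iota_{\mu_s}(\zeta_{k,1})$, $s\in(t_{k-1},t_k]$, is admissible and has conditional law $\mu_s$. We say that Player 1 \emph{plays} $\mu_s$, and likewise for Player 2.

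If $\mu_s$ is a Borel function of $s$ and of the state at an earlier time of $\pi\cup\{t\}$, then solving \eqref{sde} interval by interval defines a map $v\mapsto u$. By pathwise uniqueness this map is a strategy.
\end{remark}

We write $J=(y,p,A)\in\R\times\R^d\times S^d$ and $|J|=|y|+|p|+|A|$, where $|A|$ is the operator norm. For a smooth function we put $J_x\phi=(\phi,\nabla\phi,D^2\phi)(x)$. Define
\[
\cH(t,x,J,\mu,\nu)=\int\Big(\tfrac12\tr(\sigma\sigma^*A)+pb+f(t,x,y,p\widehat\sigma,u,v)\Big)\,\mu(du)\nu(dv),
\]
where $b$ and $\sigma$ are evaluated at $(t,x,u,v)$, and
\[
\widehat\sigma=\int\sigma(t,x,u',v')\,\mu(du')\nu(dv')\ \text{ in case (P)},\qquad \widehat\sigma=\sigma(t,x,u,v)\ \text{ in case (F)}.
\]
The lower and the upper Hamiltonian are
\[
H^-=\sup_{\mu}\inf_{\nu}\cH,\qquad H^+=\inf_{\nu}\sup_{\mu}\cH .
\]
In case (F), and in case (P) under \eqref{cond}, $\cH$ is the bilinear expression in \eqref{ham}. By the minimax theorem, $H^-$ and $H^+$ are then both equal to \eqref{ham}.

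\begin{lemma}\label{struct}
Each $H\in\{H^-,H^+\}$ is continuous and nondecreasing in $A$. After enlarging $L$, it satisfies, for all $\kappa>0$ and both choices of sign,
\begin{gather}
|H(t,x,0)|\le L,\qquad |H(t,x,J)-H(t,x,J')|\le L|J-J'|,\tag{H1}\\
|H(t,x,J)-H(t,x',J)|\le L(1+|J|)|x-x'|,\tag{H2}\\
\pm\big(H(t,x,y,p,A)-H(t,x',y,p,A\pm\kappa A^2)\big)\le L(1+|p|)|x-x'|+L(|A|+\kappa^{-1})|x-x'|^2.\tag{H3}
\end{gather}
\end{lemma}

\begin{proof}
The function $\cH$ is jointly continuous, so it suffices to check the inequalities for fixed $(\mu,\nu)$. Only the second order part of (H3) needs a comment. Let $\sigma$, $\sigma'$ be the diffusion matrices at $x$, $x'$, and let $e=\sigma-\sigma'$. With the Hilbert--Schmidt norm $\|\cdot\|$,
\[
|\tr(\sigma\sigma^*A)-\tr(\sigma'\sigma'^*A)|=|2\tr(e^*A\sigma')+\tr(e^*Ae)|\le\kappa\|A\sigma'\|^2+(\kappa^{-1}+|A|)\|e\|^2 .
\]
Since $\|A\sigma'\|^2=\tr(\sigma'\sigma'^*A^2)$, this gives (H3).
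\end{proof}

\section{Sub- and supersolutions along a grid}

In this section $H$ is any function with the properties listed in Lemma \ref{struct}, and $\Phi$ is bounded by $L$ and $L$-Lipschitz. These assumptions are preserved when $H$ and $\Phi$ are replaced by $-H(t,x,-J)$ and $-\Phi$.

A \emph{$\tau$-grid} is a sequence $0\le s_0<\dots<s_n=T$ with $s_{j+1}-s_j\le2\tau$ and $n\tau\le2T$. We put
\[
r=\sqrt\tau,\qquad H_j(x,J)=\int_{s_j}^{s_{j+1}}H(s,x,J)\,ds,
\]
and, for $m\ge0$,
\[
P^\pm_{x,J,m}(x+\zeta)=y+p\zeta+\tfrac12\langle A\zeta,\zeta\rangle\pm m|\zeta|^3 .
\]
We call $(J,m)$ a \emph{lower pair} for $\phi:\R^d\to[-\infty,\infty]$ at $x$ if $P^-_{x,J,m}\le\phi$ on $\R^d$, and an \emph{upper pair} if $P^+_{x,J,m}\ge\phi$ on $\R^d$. Given $\Lambda>0$, let
\begin{align*}
S_j^-\phi(x)&=\sup\big\{y+H_j(x,J)-\Lambda\tau r(1+|J|+m):\ (J,m)\text{ a lower pair for $\phi$ at }x\big\},\\
S_j^+\phi(x)&=\inf\big\{y+H_j(x,J)+\Lambda\tau r(1+|J|+m):\ (J,m)\text{ an upper pair for $\phi$ at }x\big\}.
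\end{align*}

\begin{definition}
Functions $w_0,\dots,w_n:\R^d\to[-\infty,\infty]$ form a \emph{grid supersolution} if $w_n\ge\Phi$ and $w_j\ge S^-_jw_{j+1}$ for $j<n$. They form a \emph{grid subsolution} if $w_n\le\Phi$ and $w_j\le S_j^+w_{j+1}$ for $j<n$.
\end{definition}

No regularity is required, and both properties are preserved when $\Lambda$ is increased. Testing with constants gives a number $C_*\ge L$, depending only on $L,\Lambda,T$, such that grid supersolutions are $\ge-C_*$ and grid subsolutions are $\le C_*$.

\begin{theorem}\label{comp}
Let $\gamma=1/(22(d+2))$. There is a constant $C$, depending only on $d,L,\Lambda,T$, such that on every $\tau$-grid, every grid subsolution $\underline w$ and every grid supersolution $\overline w$ satisfy
\[
\underline w_j\le\overline w_j+C\tau^\gamma\quad\text{on }\R^d,\qquad 0\le j\le n.
\]
\end{theorem}

Before proving the theorem, we relate it to equation \eqref{pde}.

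\begin{lemma}\label{visc}
There are $\tau_0,\Lambda_0>0$, depending only on $d$ and $L$, with the following property for $\tau\le\tau_0$ and $\Lambda\ge\Lambda_0$. If $V$ is a bounded lower semicontinuous viscosity supersolution of \eqref{pde}, then $(V(s_j,\cdot))_j$ is a grid supersolution. The symmetric statement holds for subsolutions.
\end{lemma}

\begin{proof}
Let $(J,m)$ be a lower pair for $V(s_{j+1},\cdot)$ at $x$. By approximation we may suppose that $m>0$. Put $N=1+|J|+m$, $\rho(x')=(D^2\tau+|x'-x|^2)^{1/2}$ and $\chi=\rho+\rho^3$, and for $t\in[s_j,s_{j+1}]$ let
\[
\psi(t,x')=P^-_{x,J,m}(x')+\int_t^{s_{j+1}}H(s,x,J)\,ds-D'N(s_{j+1}-t)\chi(x').
\]
The constants $D,D'\ge1$ are chosen below, and $\tau\le1$. We have
\[
|J_{x'}P^-_{x,J,m}-J|\le CN\chi,\qquad |J_{x'}\chi|\le C(1+\rho^{-2})\chi,\qquad \tau\le\chi .
\]
Hence (H1) and (H2) give
\[
\partial_t\psi+H(t,x',J_{x'}\psi)\ge N\chi\,\big(D'-C-CD'(\tau+D^{-2})\big),
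\]
with $C$ independent of $D$ and $D'$. The right-hand side is positive if $D,D'$ are large and $\tau$ is small. So $\psi$ is a strict classical subsolution, which tends to $-\infty$ at infinity and lies below $V$ at time $s_{j+1}$. A positive maximum of $e^{Lt}(\psi-V)$ would contradict the supersolution property, and therefore $\psi\le V$. Since $\chi(x)\le Cr$, evaluating at $(s_j,x)$ finishes the proof.
\end{proof}

Letting $\tau\to0$ in Theorem \ref{comp}, we recover the comparison principle for bounded viscosity sub- and supersolutions. By Perron's method \cite{CIL}, \eqref{pde} thus has a unique bounded continuous viscosity solution $V$. For the Hamiltonians $H^\pm$ this is classical.

\begin{corollary}\label{schemes}
Every grid subsolution $\underline w$ and every grid supersolution $\overline w$ satisfy
\[
\underline w_j-C\tau^\gamma\le V(s_j,\cdot)\le\overline w_j+C\tau^\gamma .
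\]
In particular, let $\mathbb X\subset\R^d$, and let $T_j$ be order preserving maps on the functions on $\mathbb X$ of at most cubic growth, such that
\[
|T_jP^\pm_{x,J,m}(x)-y-H_j(x,J)|\le\Lambda\tau^{3/2}(1+|J|+m)\qquad\text{for all }x\in\mathbb X,\ J,\ m .
\]
Then the solution of the scheme $w_n=\Phi$, $w_j=T_jw_{j+1}$ satisfies $|w_j-V(s_j,\cdot)|\le C\tau^\gamma$ on $\mathbb X$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{comp} and Lemma \ref{visc}. For the second, extend $w_j$ outside $\mathbb X$ by $+\infty$ to obtain a grid supersolution, and by $-\infty$ to obtain a grid subsolution.
\end{proof}

The rest of the section is devoted to the proof of Theorem \ref{comp}. The letters $C$ and $c$ denote positive constants depending only on $d,L,\Lambda,T$. Because of the bound $C_*$, we may suppose that $\tau$ is smaller than any such constant. We fix the scales
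\begin{equation}\label{scales}
\eta=\tau^\gamma,\qquad r=\eta^{11d+22},\qquad R=r\eta^{-2},\qquad\theta=\eta^6,\qquad K_j=\eta^{-1}e^{D_1\tau(n-j)} .
\end{equation}
The constant $D_1$ will be chosen in Lemma \ref{ends}, and then $\eta^{-1}\le K_j\le C\eta^{-1}$. Balls are closed, and $[\phi]_B$ is the mean of $\phi$ over the ball $B$. Let $\mathcal C_K$ be the set of $C^{1,1}$ functions with $|\phi|\le K$, $|\nabla\phi|\le K$ and $|D^2\phi|\le2K$.

We first modify $S_j^\pm$ by penalizing large jets. With $K=K_{j+1}$ and $\Lambda_1=14\Lambda+2L+1$, put
\begin{align*}
G_j^-\phi(x)&=\sup\big\{y+H_j(x,J)-\Lambda_1\tau\big((|J|-10K)^++rm\big)\big\},\\
G_j^+\phi(x)&=\inf\big\{y+H_j(x,J)+\Lambda_1\tau\big((|J|-10K)^++rm\big)\big\},
\end{align*}
over the lower and the upper pairs for $\phi$ at $x$, respectively.

\begin{lemma}\label{G}
There is a constant $C_0$, depending only on $L$ and $\Lambda$, such that the following holds for $K=K_{j+1}$ and $\phi,\psi\in\mathcal C_K$.

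\textup{(i)} $|G_j^\pm\phi-\phi|\le C_0K\tau$, and the extrema defining $G_j^\pm\phi$ may be restricted to pairs with $|J|+rm\le C_0K$.

\textup{(ii)} If $\psi\le\phi(\cdot+z)+q$, where $z\in\R^d$ and $q$ is a polynomial of degree at most two, then
\[
G_j^\pm\psi(x)\le G_j^\pm\phi(x+z)+q(x)+C_0\tau\big(K|z|+|J_xq|\big).
\]

\textup{(iii)} If $|\phi-P|\le\varepsilon\le KR^2/4$ on $B_R(x)$ for a polynomial $P$ of degree at most two, then
\[
(G_j^+\phi-G_j^-\phi)(x)\le C_0(\varepsilon+\tau rK/R).
\]
\end{lemma}

\begin{proof}
(i) The lower pair with $J=(\phi(x),\nabla\phi(x),-2KI)$ and $m=0$ has value at least $\phi(x)-10LK\tau$. Every lower pair has $y\le\phi(x)$, so its value is at most $\phi(x)+(2L+10\Lambda_1)K\tau-\tau(|J|+rm)$. This proves the claim for $G_j^-$, and $G_j^+$ is symmetric.

(ii) If $(J,m)$ is a lower pair for $\psi$ at $x$, then $(J-J_xq,m)$ is a lower pair for $\phi$ at $x+z$. If $(J,m)$ is an upper pair for $\phi$ at $x+z$, then $(J+J_xq,m)$ is an upper pair for $\psi$ at $x$. In both cases we may suppose by (i) that $|J|$ is bounded by a fixed multiple of $K$, and we conclude by (H1) and (H2).

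(iii) Second differences of step $R$ give $|D^2P|\le3K$. Taylor's formula then gives $|\nabla(\phi-P)(x)|\le3KR$. Consequently
\[
|\phi-P|(x+\zeta)\le\varepsilon+6K|\zeta|^3/R
\]
for $|\zeta|\ge R$, and hence for all $\zeta$. So $(J_x(P-\varepsilon),6K/R)$ is a lower pair and $(J_x(P+\varepsilon),6K/R)$ is an upper pair. Both jets have norm at most $10K$, and the claim follows from (H1).
\end{proof}

Next we define a regularization. We write $D^2\psi\le a$ if $\psi-a|x|^2/2$ is concave, and $D^2\psi\ge-a$ if $\psi+a|x|^2/2$ is convex. For $\lambda\in[0,1]$ and a real function $\phi$ on $\R^d$, the function $\cR_j^\lambda\phi$ is obtained in three steps:
\begin{itemize}
\item truncate $\phi$ to $[-C_*,C_*]$;
\item take the smallest majorant of the result with $D^2\le(1+\lambda)K_j$;
\item take the largest minorant of this majorant with $D^2\ge-(2-\lambda)K_j$.
\end{itemize}

\begin{lemma}\label{R}
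\textup{(i)} $\cR_j^\lambda\phi\in\mathcal C_{K_j}$ and $|\cR_j^\lambda\phi|\le C_*$.

\textup{(ii)} If $\psi\ge\max(\phi,-C_*)$ and $D^2\psi\le K_j$, then $\psi\ge\cR_j^0\phi$. If $\psi\le\min(\phi,C_*)$ and $D^2\psi\ge-K_j$, then $\psi\le\cR_j^1\phi$.

\textup{(iii)} Let $0<\delta\le1-\lambda$, and let $q\ge0$ be a quadratic polynomial with $0\le D^2q\le K_j$. If $\psi\le\phi(\cdot+z)+\delta q$, then $\cR_j^{\lambda+\delta}\psi\le(\cR_j^\lambda\phi)(\cdot+z)+\delta q$.
\end{lemma}

\begin{proof}
(i) Constants compete in both envelopes, so the values stay in $[-C_*,C_*]$. Let $w=\cR_j^\lambda\phi$ and $a=(1+\lambda)K_j$. For every $h\in\R^d$, the function $\frac12(w(\cdot+h)+w(\cdot-h))-\frac a2|h|^2$ competes in the third step, and so it lies below $w$. Thus $D^2w\le a$. It follows that $w\in C^{1,1}$ with $|D^2w|\le2K_j$, and then $|\nabla w|^2\le8C_*K_j\le K_j^2$.

(ii) This is immediate from the definition.

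(iii) Truncation preserves the inequality, because $q\ge0$. Let $\phi'$ and $\psi'$ be the results of the second step, with parameters $\lambda$ and $\lambda+\delta$. The function $\phi'(\cdot+z)+\delta q$ has $D^2\le(1+\lambda+\delta)K_j$, so it lies above $\psi'$. The function $\cR_j^{\lambda+\delta}\psi-\delta q$ therefore lies below $\phi'(\cdot+z)$. It has $D^2\ge-(2-\lambda)K_j$, so it lies below $(\cR_j^\lambda\phi)(\cdot+z)$.
\end{proof}

We can now introduce the family of schemes. Let $\cM\phi(x)=[\phi]_{B_{4R}(x)}$, and for $\lambda\in[0,1]$ put
\[
F_j^\lambda=(1-\theta)\big((1-\lambda)G_j^-+\lambda G_j^+\big)+\theta\cM,\qquad
\phi_n^\lambda=\cR_n^\lambda\Phi,\qquad \phi_j^\lambda=\cR_j^\lambda F_j^\lambda\phi_{j+1}^\lambda .
\]
The next lemma treats the two ends of the family. Its proof is a discrete form of the usual doubling of variables \cite{CIL}.

\begin{lemma}\label{ends}
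For a suitable $D_1$ depending only on $L$ and $\Lambda$, we have $\phi_j^0\le\overline w_j+C\eta$ and $\phi_j^1\ge\underline w_j-C\eta$ for all $j$.
\end{lemma}

\begin{proof}
The two inequalities have symmetric proofs, and we treat the first. We show by backward induction that
\begin{equation}\label{double}
\phi_j^0(x)\le\overline w_j(x')+\tfrac12K_j|x-x'|^2+c_j\qquad\text{for all }x,x',
\end{equation}
where $c_n=L^2\eta/2$ and $c_j=(1+D_1\tau)c_{j+1}+C\tau\eta$. Note that $c_j\le C\eta$. By Lemma \ref{R}(ii), it suffices to prove \eqref{double} for the function to which $\cR_j^0$ is applied. For $j=n$ this follows from the Lipschitz property of $\Phi$.

Let $j<n$, and write $\phi=\phi^0_{j+1}$, $K=K_{j+1}$ and $h=x-x'$. By \eqref{scales},
\[
|F_j^0\phi-G_j^-\phi|\le\theta(C_0K\tau+16KR^2)\le C\tau\eta,
\]
so we have to estimate $G_j^-\phi(x)$. If $|h|\ge1$, the required inequality follows from $G_j^-\phi\le C_*+C_0K\tau$ and $\overline w_j\ge-C_*$. So let $|h|\le1$, and let $(J,m)$ be a lower pair for $\phi$ at $x$ with $|J|+rm\le C_0K$.

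\emph{Step 1.} We construct a lower pair for $\overline w_{j+1}$ at $x'$. Put
\[
\kappa=\frac1{2(C_0+1)K},\qquad e=p-Kh,\qquad\omega_0=4L\tau\frac e{|e|},\qquad\omega=\omega_0+\kappa A\zeta,
\]
with $\omega_0=0$ if $e=0$. The induction hypothesis gives, for all $\zeta\in\R^d$,
\begin{align*}
\overline w_{j+1}(x'+\zeta)&\ge P^-_{x,J,m}(x+\zeta+\omega)-\tfrac12K|h+\omega|^2-c_{j+1}\\
&\ge y+p\zeta+\tfrac12\langle A\zeta,\zeta\rangle-\tfrac12K|h|^2-c_{j+1}+\langle\omega,e+A\zeta\rangle-\frac{|\omega|^2}{4\kappa}-m|\zeta+\omega|^3 .
\end{align*}
We have $|\omega|^2\le2|\omega_0|^2+2\kappa^2|A\zeta|^2$ and, since $\kappa|A|\le1/2$, also $|\zeta+\omega|^3\le14|\zeta|^3+4|\omega_0|^3$. Hence $(J',14m)$ is a lower pair for $\overline w_{j+1}$ at $x'$, where
\[
y'=y-\tfrac12K|h|^2-c_{j+1}+4L\tau|e|-CK\tau^2,\qquad p'=p+A\omega_0+\kappa Ae,\qquad A'=A+\kappa A^2 .
\]

\emph{Step 2.} We compare the Hamiltonians. Observe that $|J'|\le CK$ and
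\[
|y'-y|+|p'-p|\le\tfrac12K|h|^2+c_{j+1}+|e|+CK\tau,\qquad(1+|p|)|h|\le\eta+|e|+2K|h|^2 .
\]
By (H1) and (H3),
\[
H(s,x',J')\ge H(s,x,J)-2L|e|-C_1\big(\tfrac12K|h|^2+c_{j+1}\big)-C\eta,
\]
where $C_1$ depends only on $L$ and $C_0$. After integration over $[s_j,s_{j+1}]$, the term with $|e|$ is compensated by the term $4L\tau|e|$ in $y'$. As $\overline w$ is a grid supersolution and $Kr\le\eta$, we obtain
\[
\overline w_j(x')\ge y+H_j(x,J)-14\Lambda\tau rm-(1+2C_1\tau)\big(\tfrac12K|h|^2+c_{j+1}\big)-C\tau\eta .
\]
We take the supremum over $(J,m)$ and recall that $\Lambda_1\ge14\Lambda$. This proves \eqref{double} with $D_1=2C_1$.
\end{proof}

Where $G_j^+\phi$ and $G_j^-\phi$ differ appreciably, some derivative of $\phi$ is far from affine.

\begin{lemma}\label{rough}
There are constants $C_2$ and $c_2>0$ with the following property. Let $\phi\in\mathcal C_{K_{j+1}}$, $\bar x\in B_R(x_0)$ and $B=B_{2R}(x_0)$. If $(G_j^+\phi-G_j^-\phi)(\bar x)>C_2\tau\eta$, then there is $k\in\{1,\dots,d\}$ such that
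\begin{equation}\label{beta}
\big[\,|\partial_k\phi-\ell|\,\big]_B\ge\beta_0:=c_2\,r\eta^{6d+3}\qquad\text{for every affine function }\ell .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that for each $k$ some affine function $\ell_k$ violates \eqref{beta}. Then $[\,|\ell_k-\partial_k\phi(x_0)|\,]_B\le CR/\eta$, so $|\nabla\ell_k|\le C/\eta$. Thus $\partial_k\phi-\ell_k$ is $C/\eta$-Lipschitz.

If $|\partial_k\phi-\ell_k|\ge r\eta^3/d$ at a point of $B$, then it is at least half as large on a ball of radius $cr\eta^4=cR\eta^6$ around this point. Its mean over $B$ is then at least $cr\eta^{6d+3}$, which is impossible if $c_2$ is small. Therefore $|\nabla\phi-\ell|\le r\eta^3$ on $B$, where $\ell=(\ell_1,\dots,\ell_d)$.

The polynomial $P(\bar x+\zeta)=\phi(\bar x)+\int_0^1\langle\ell(\bar x+s\zeta),\zeta\rangle\,ds$ now satisfies $|\phi-P|\le Rr\eta^3=\tau\eta$ on $B_R(\bar x)$. Since $rK_{j+1}/R\le C\eta$, Lemma \ref{G}(iii) gives $(G_j^+\phi-G_j^-\phi)(\bar x)\le C_2\tau\eta$ for a suitable $C_2$.
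\end{proof}

We come to the central estimate.

\begin{lemma}\label{key}
If $0<\delta\le\tau$ and $0\le\lambda\le1-\delta$, then $\phi_j^{\lambda+\delta}\le\phi_j^\lambda+C\delta\eta$ for all $j$.
\end{lemma}

\begin{proof}
The assumptions are invariant under translations of $x$, so it is enough to prove the inequality at the origin. Write $\phi_j=\phi_j^\lambda$ and $\psi_j=\phi_j^{\lambda+\delta}$.

\emph{Step 1. The barriers.} Consider the parameter set
\[
Q=\{\omega=(z,\xi,a)\in\R^d\times\R^d\times\R:\ |z|\le\eta^2,\ |\xi|\le\eta,\ 0\le a\le\eta\},\qquad |Q|=c\,\eta^{3d+1}.
\]
Let $\varrho_j=e^{D_2\tau(n-j)}$, with a constant $D_2$ to be chosen. For $\omega\in Q$ put
\[
q_j(x)=\eta\varrho_j(1+|x|^2)+\langle\xi,x\rangle+a,\qquad\Delta_j^\omega(x)=\phi_j(x+\delta z)+\delta q_j(x)-\psi_j(x).
\]
Then $q_j\ge\eta/2$ and $0\le D^2q_j\le K_j$. It suffices to find one $\omega$ such that $\Delta_j^\omega\ge0$ for all $j$, because this gives
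\[
\psi_j(0)\le\phi_j(0)+\delta K_j\eta^2+\delta q_j(0)\le\phi_j(0)+C\delta\eta .
\]
Since $L|z|\le\eta/2$, Lemma \ref{R}(iii) shows that $\Delta_n^\omega\ge0$. Arguing by contradiction, we suppose that for every $\omega\in Q$ there is $j<n$ such that $\Delta_{j+1}^\omega\ge0$ everywhere, while $\Delta_j^\omega$ takes a negative value.

\emph{Step 2. Where a barrier is crossed.} Fix $\omega$ and such a $j$. By Lemma \ref{R}(iii) there is a point $x$ such that, with $\bar x=x+\delta z$,
\begin{equation}\label{cross}
F_j^{\lambda+\delta}\psi_{j+1}(x)>F_j^\lambda\phi_{j+1}(\bar x)+\delta q_j(x).
\end{equation}
To bound the left-hand side from above, we apply Lemma \ref{G}(ii) to the terms with $G_j^\pm$, and we use the identity
\[
\cM\psi_{j+1}(x)=\cM\phi_{j+1}(\bar x)+\delta\cM q_{j+1}(x)-\cM\Delta_{j+1}^\omega(x).
\]
Since $K_{j+1}|z|\le C\eta$ and $\theta R^2\le\tau$, we find
\[
F_j^{\lambda+\delta}\psi_{j+1}(x)\le F_j^{\lambda+\delta}\phi_{j+1}(\bar x)+\delta q_{j+1}(x)+C_3\delta\tau\eta\varrho_{j+1}(1+|x|^2)-\theta\cM\Delta_{j+1}^\omega(x),
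\]
where $C_3$ does not depend on $D_2$. We choose $D_2=C_2+C_3$. Observing that
\[
q_j-q_{j+1}\ge D_2\tau\eta\varrho_{j+1}(1+|x|^2),\qquad F_j^{\lambda+\delta}-F_j^\lambda=\delta(1-\theta)(G_j^+-G_j^-),
\]
we deduce from \eqref{cross} that
\[
\theta\cM\Delta_{j+1}^\omega(x)+C_2\delta\tau\eta(1+|x|^2)<\delta(1-\theta)(G_j^+\phi_{j+1}-G_j^-\phi_{j+1})(\bar x).
\]
Both terms on the left are nonnegative. By Lemma \ref{G}(i), the right-hand side is at most $C\delta\tau/\eta$. Therefore
\begin{equation}\label{three}
|\bar x|\le\frac C\eta,\qquad\cM\Delta_{j+1}^\omega(x)\le C\delta\tau\eta^{-7},\qquad(G_j^+\phi_{j+1}-G_j^-\phi_{j+1})(\bar x)>C_2\tau\eta .
\end{equation}

\emph{Step 3. Covering the parameter set.} Cover the ball of radius $C/\eta$ by at most $C(\eta R)^{-d}$ balls $B_R(x_i)$, and put $B_i=B_{2R}(x_i)$. Call $(j,i)$ \emph{rough} if \eqref{beta} holds for $\phi=\phi_{j+1}$, $B=B_i$ and some $k$.

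In the situation of Step 2, choose $i$ with $\bar x\in B_R(x_i)$. Then $(j,i)$ is rough, by \eqref{three} and Lemma \ref{rough}, and $B_i\subset B_{4R}(x)$. By Taylor's formula,
\[
\delta^{-1}\Delta_{j+1}^\omega=\langle z,\nabla\phi_{j+1}\rangle+\langle\xi,\cdot\rangle+a+\Gamma_j+O(K_{j+1}\delta|z|^2),
\]
where $\Gamma_j=\delta^{-1}(\phi_{j+1}-\psi_{j+1})+\eta\varrho_{j+1}(1+|\cdot|^2)$ does not depend on $\omega$. The remainder is at most $\tau$. Since $\Delta^\omega_{j+1}\ge0$, the second bound in \eqref{three} shows that $\omega$ belongs to the compact convex set
\[
Q_{j,i}=\Big\{\omega\in Q:\ \big[\,|\langle z,\nabla\phi_{j+1}\rangle+\langle\xi,\cdot\rangle+a+\Gamma_j|\,\big]_{B_i}\le\varepsilon_0\Big\},\qquad\varepsilon_0=C\tau\eta^{-7}.
\]
Thus $Q$ is covered by the sets $Q_{j,i}$ with $(j,i)$ rough.

\emph{Step 4. The volume count.} Let $(j,i)$ be rough, and let $(z,\xi,a)$ and $(z',\xi',a')$ belong to $Q_{j,i}$. Then
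\begin{equation}\label{diff}
\big[\,|\langle z-z',\nabla\phi_{j+1}\rangle+\langle\xi-\xi',\cdot\rangle+a-a'|\,\big]_{B_i}\le2\varepsilon_0 .
\end{equation}
If $z=z'$, this gives $|\xi-\xi'|\le C\varepsilon_0/R$ and $|\langle\xi-\xi',x_i\rangle+a-a'|\le2\varepsilon_0$. So each section of $Q_{j,i}$ with fixed $z$ has volume at most $C\varepsilon_0^{d+1}R^{-d}$.

If $z$ and $z'$ differ only in the coordinate $k$ of \eqref{beta}, then \eqref{diff} gives $|z_k-z_k'|\le2\varepsilon_0/\beta_0$. So the projection of $Q_{j,i}$ on the $z$-space has volume at most $C\eta^{2d-2}\varepsilon_0/\beta_0$.

There are at most $C\tau^{-1}(\eta R)^{-d}$ pairs $(j,i)$. By Fubini's theorem and \eqref{scales},
\[
c\,\eta^{3d+1}=|Q|\le C\,\tau^{-1}(\eta R)^{-d}\cdot\eta^{2d-2}\frac{\varepsilon_0}{\beta_0}\cdot\frac{\varepsilon_0^{d+1}}{R^d}\le C\,r\,\eta^{-8d-19}=C\eta^{3d+3}.
\]
This is false for small $\tau$, and the lemma is proved.
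\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Choose $\delta\le\tau$ such that $1/\delta$ is an integer, and add the inequalities of Lemma \ref{key} for $\lambda=0,\delta,\dots,1-\delta$. This gives $\phi_j^1\le\phi_j^0+C\eta$. The theorem now follows from Lemma \ref{ends}.
\end{proof}

\section{Value in mixed strategies and rate of convergence}

We return to the games. Let $W$ and $U$ be the bounded continuous viscosity solutions of \eqref{pde} with Hamiltonians $H^-$ and $H^+$, respectively.

\begin{theorem}\label{main}
Under the standard assumptions, and in both cases \textup{(P)} and \textup{(F)}, there is a constant $C$ depending only on $d,L,T$ such that, for every partition $\pi$,
\[
|W^\pi(t,x)-W(t,x)|+|U^\pi(t,x)-U(t,x)|\le C|\pi|^{1/(22(d+2))},\qquad(t,x)\in[0,T]\times\R^d .
\]
In case \textup{(F)}, and in case \textup{(P)} under \eqref{cond}, both $W$ and $U$ equal the solution $V$ of \eqref{pde}--\eqref{ham}.
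\end{theorem}

The constant does not depend on any modulus of continuity of the coefficients in $t$, $u$ or $v$.

For the proof we may suppose that $t<T$ and that $\tau=|\pi|$ is small. Put $s_0=t$, and let $s_{j+1}$ be the first point of $\pi$ which is $\ge\min(s_j+\tau,T)$. This defines a $\tau$-grid, and $X_{s_j}$ is $\tF_{s_j}$-measurable.

Fix admissible controls $(u,v)$. For $\xi\in L^2(\tF_{s_{j+1}})$, let $(Y',Z',M')$ solve the BSDE with driver $g$ on $[s_j,s_{j+1}]$ and terminal value $\xi$, and put
\[
\cE_j(\xi)=E[Y'_{s_j}\mid\tF_{s_j}].
\]
The map $\cE_j$ is monotone. On an event of $\tF_{s_j}$, it depends only on the restriction of $\xi$ to that event. Moreover, $|\cE_j(\xi+c)-\cE_j(\xi)|\le e^{2L\tau}|c|$ for constants $c$.

For the solution of \eqref{bsde}, let $\overline Y_j=E[Y_{s_j}\mid\tF_{s_j}]$. The difference $Y_{s_{j+1}}-\overline Y_{j+1}$ is centered given $\mathcal G_{s_{j+1}-}$, so it can be absorbed in the orthogonal martingale. Therefore
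\begin{equation}\label{flow}
\overline Y_n=\Phi(X_T),\qquad\overline Y_j=\cE_j(\overline Y_{j+1}),\qquad E[Y_t]=E[\overline Y_0].
\end{equation}

\begin{lemma}\label{step}
There is $\Lambda$, depending only on $d$ and $L$, such that for all controls, all $J$ and all $m\ge0$, with $x=X_{s_j}$,
\[
\Big|\cE_j\big(P^\pm_{x,J,m}(X_{s_{j+1}})\big)-y-E\Big[\int_{s_j}^{s_{j+1}}\cH(s,x,J,\mu_s,\nu_s)\,ds\,\Big|\,\tF_{s_j}\Big]\Big|\le\Lambda\tau r(1+|J|+m).
\]
\end{lemma}

\begin{proof}
All expectations and $L^2$ norms $\|\cdot\|$ are conditional on $\tF_{s_j}$, and all integrals are over $[s_j,s_{j+1}]$. Put $N=1+|J|+m$ and $\xi=P^\pm_{x,J,m}(X_{s_{j+1}})$, and let $b_s$, $\sigma_s$ be the coefficients at $(s,x,u_s,v_s)$.

The $L^6$ norm of $X_s-x$ is at most $Cr$. Hence $\xi=y+\int p\sigma_s\,dB_s+\rho$, where
\begin{equation}\label{rho}
\|\rho\|\le CN\tau,\qquad\Big|E\rho-E\int\big(pb_s+\tfrac12\tr(\sigma_s\sigma_s^*A)\big)ds\Big|\le CN\tau r .
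\end{equation}
The standard estimate for the BSDE solved by $Y'-y$ gives
\[
\sup_s\|Y'_s-y\|^2+E\int|Z'_s|^2ds\le CN^2\tau .
\]
In particular, $\rho'=\int g(s,Y'_s,Z'_s)\,ds$ satisfies $\|\rho'\|\le CN\tau$.

Let $\widehat Z_s=E[p\sigma_s\mid\mathcal G_s]$. The BSDE reads
\[
Y'_{s_j}+\int Z'_s\,dB_s+M'_{s_{j+1}}-M'_{s_j}=y+\int p\sigma_s\,dB_s+\rho+\rho'.
\]
We multiply it by $I=\int(Z'_s-\widehat Z_s)\,dB_s$ and take expectations. As $Z'-\widehat Z$ is $(\mathcal G_s)$-adapted, this gives $\|I\|^2=E[(\rho+\rho')I]$. Thus $E\int|Z'_s-\widehat Z_s|^2ds\le CN^2\tau^2$, and so
\[
\Big|E\rho'-E\int f(s,x,y,\widehat Z_s,u_s,v_s)\,ds\Big|\le CN\tau r .
\]
Finally, $\cE_j(\xi)=y+E\rho+E\rho'$. By Remark \ref{mixed}, $\widehat Z_s=p\widehat\sigma$ in both cases, and $(u_s,v_s)$ has law $\mu_s\otimes\nu_s$ given $\tF_s$. Together with \eqref{rho}, this proves the lemma.
\end{proof}

Take $\Lambda\ge\Lambda_0$ as in Lemma \ref{step}. With the Hamiltonian $H^-$, define
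\[
w_n^\pm=\Phi,\qquad w_j^\pm=S_j^\pm w_{j+1}^\pm .
\]
Then $w^-$ is a grid supersolution and $w^+$ is a grid subsolution. Lemma \ref{visc} and the monotonicity of $S_j^\pm$ give $-C_*\le w_j^-\le W(s_j,\cdot)\le w_j^+\le C_*$.

\begin{lemma}\label{verif}
For all $x\in\R^d$ we have $w_0^-(x)\le W^\pi(t,x)\le w_0^+(x)$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$.

\emph{Step 1.} We make measurable selections. After a small decrease of $y$ and a small increase of $m$, a lower pair remains a lower pair under all sufficiently small perturbations. So the supremum defining $w_j^-$ can be taken over rational pairs. The set of points at which a given pair is a lower pair is closed. Hence $w_j^-$ is Borel, and the first $\varepsilon$-optimal rational pair $(J_j^-(x),m_j^-(x))$ is a Borel function of $x$. In the same way we select upper pairs $(J_j^+(x),m_j^+(x))$ for $w_j^+$.

Using countable dense subsets of $\cP(\sU)$ and $\cP(\sV)$, we also find countably valued Borel maps $\mu^*(s,x,J)$ and $\nu^*(s,x,J,\mu)$ such that
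\[
\inf_\nu\cH(s,x,J,\mu^*,\nu)\ge H^-(s,x,J)-\varepsilon,\qquad\cH(s,x,J,\mu,\nu^*)\le H^-(s,x,J)+\varepsilon .
\]

\emph{Step 2.} Let Player 1 play $\mu^*(s,X_{s_j},J_j^-(X_{s_j}))$ on $(s_j,s_{j+1}]$. By Remark \ref{mixed} this is a strategy. Let $v$ be any control, and suppose that $\overline Y_{j+1}\ge w_{j+1}^-(X_{s_{j+1}})-\varepsilon_{j+1}$. We apply \eqref{flow} and Lemma \ref{step} on each of the countably many events on which the selected pair is constant. This gives
\[
\overline Y_j\ge w_j^-(X_{s_j})-\varepsilon_j,\qquad\varepsilon_j=e^{2L\tau}\varepsilon_{j+1}+(1+2\tau)\varepsilon .
\]
Starting from $\varepsilon_n=0$, and then letting $\varepsilon\to0$, we obtain $W^\pi(t,x)\ge w_0^-(x)$.

\emph{Step 3.} Let $\alpha$ be any strategy of Player 1. We construct a control $v$ on the intervals of $\pi$, one after the other. Once $v$ is known up to time $t_{k-1}$, the delay property determines $u=\alpha(v)$, and hence $\mu_s$, up to time $t_k$. On the part of $(t_{k-1},t_k]$ after $t$, which lies in some $(s_j,s_{j+1}]$, let Player 2 play $\nu^*(s,X_{s_j},J_j^+(X_{s_j}),\mu_s)$.

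The constant map $\beta\equiv v$ is a strategy, and the controls associated with $(\alpha,\beta)$ are $(\alpha(v),v)$. The induction of Step 2, now with upper pairs, gives $\overline Y_0\le w_0^+(x)+\varepsilon_0$. As $\alpha$ and $\varepsilon$ are arbitrary, $W^\pi(t,x)\le w_0^+(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{schemes} and Lemma \ref{verif},
\[
W(t,x)-C\tau^\gamma\le w_0^-(x)\le W^\pi(t,x)\le w_0^+(x)\le W(t,x)+C\tau^\gamma .
\]
Now exchange the players, and replace $\Phi$ and $f$ by $-\Phi$ and $-f(s,x,-y,-z,u,v)$. The new game has lower value $-U^\pi$ and lower Hamiltonian $-H^+(s,x,-J)$, which gives the estimate for $U^\pi$. The last statement holds because $H^-=H^+$ in those cases.
\end{proof}

We can now say exactly when the projected game has a value in the limit.

\begin{corollary}\label{crit}
In case \textup{(P)}, the limits of $W^\pi$ and $U^\pi$ coincide for every horizon $T'\in(0,T]$ and every bounded Lipschitz $\Phi$ if and only if $H^-=H^+$.
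\end{corollary}

\begin{proof}
Sufficiency follows from Theorem \ref{main}. For necessity, fix $T'$, $x$ and $J$, and choose $\Phi\in C_c^\infty(\R^d)$ with $J_x\Phi=J$. For large $m$, $(J,m)$ is both a lower and an upper pair for $\Phi$ at $x$. Lemma \ref{visc}, applied to one step, gives
\[
U(T'-\tau,x)-W(T'-\tau,x)=\int_{T'-\tau}^{T'}(H^+-H^-)(s,x,J)\,ds+O(\tau^{3/2}).
\]
So $W=U$ forces $H^-(T',x,J)=H^+(T',x,J)$, and we conclude by continuity.
\end{proof}

\begin{example}
Let $d=1$, $\sU=\sV=\{-1,1\}$, $b=0$, $\sigma=u-v$ and $f=|z|$. If $\bar u,\bar v\in[-1,1]$ are the means of $\mu,\nu$, then in case (P)
\[
\cH=A(1-\bar u\bar v)+|p|\,|\bar u-\bar v| .
\]
For $A=0$ we get $H^-=0$ and $H^+=|p|$. Hence, for $\Phi\in C_c^\infty(\R)$ with $\Phi(x)=x$ near the origin, $W(t,0)<U(t,0)$ when $t<T$ is close to $T$. Thus \cite[Theorem 4.1]{BLQ} becomes false if \eqref{cond} is simply omitted.
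\end{example}

\section{The optimal rate for an uncontrolled diffusion coefficient}

In this section $\sigma=\sigma(t,x)$. In both cases (P) and (F) the Hamiltonian is $\frac12\tr(\sigma\sigma^*A)+h(t,x,y,p)$, where
\[
h(t,x,y,p)=\sup_\mu\inf_\nu\int\big(pb+f(t,x,y,p\sigma,u,v)\big)\,\mu(du)\nu(dv).
\]
By \cite[Lemma 4.1 and Theorem 4.1]{BLQ}, the solution $V$ of \eqref{pde} satisfies
\begin{equation}\label{reg}
|V(t,x)-V(t',x')|\le C\big(|t-t'|^{1/2}+|x-x'|\big).
\end{equation}

\begin{theorem}\label{half}
If $\sigma$ does not depend on the controls, then in both cases \textup{(P)} and \textup{(F)}
\[
V-C|\pi|^{1/2}\le W^\pi\le U^\pi\le V+C|\pi|^{1/2}\quad\text{on }[0,T]\times\R^d,
\]
with $C$ depending only on $d,L,T$.
\end{theorem}

The proof adapts the control with a guide of Krasovskii and Subbotin \cite{KS}.

\begin{proof}
By symmetry it suffices to prove the first inequality. We use the grid of Section 4 and put
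\[
V_j(x)=\max_{x'}\Big(V(s_j,x')-\frac{|x-x'|^2}{2r}\Big).
\]
By \eqref{reg}, $0\le V_j-V(s_j,\cdot)\le Cr$, and every maximizer satisfies $|x'-x|\le Cr$. Choose a maximizer $x'$ as a Borel function of $x$. Put $y=V(s_j,x')$ and $p=(x'-x)/r$, so that $|p|\le C$. On $(s_j,s_{j+1}]$, with $x=X_{s_j}$, let Player 1 play a countably valued Borel selection $\mu_s$ which is $r$-optimal in the definition of $h(s,x,y,p)$. We claim that, for every control $v$,
\begin{equation}\label{claim}
\cE_j(\xi)\ge V_j(x)-C\tau r,\qquad\text{where }\xi=V_{j+1}(X_{s_{j+1}}).
\end{equation}
Together with \eqref{flow} and $\Phi\ge V_n-Cr$, this gives $\overline Y_0\ge V(t,X_t)-Cr$, which proves the theorem. To prove \eqref{claim} we condition on $\tF_{s_j}$, so that $x,x',y,p$ are fixed. All integrals are over $[s_j,s_{j+1}]$.

\emph{Step 1. The guide.} Since $h$ is $L$-Lipschitz in $p$, the function $\widehat V(s,\zeta)=V(s,\zeta)-p\zeta$ is a viscosity subsolution of
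\[
\partial_s\widehat V+\tfrac12\tr(\sigma\sigma^*D^2\widehat V)+L|\nabla\widehat V|+h(s,\zeta,V(s,\zeta),p)=0 .
\]
This is the Bellman equation for the control of
\[
dX'_s=\vartheta_s\,ds+\sigma(s,X'_s)\,dB_s,\qquad |\vartheta_s|\le L,\qquad X'_{s_j}=x',
\]
with a running reward which is bounded, continuous and Lipschitz in $\zeta$. By the comparison principle, $\widehat V$ lies below the value function of this problem with terminal reward $\widehat V(s_{j+1},\cdot)$; see \cite{FSo,BL}. Take a $\tau r$-optimal control $\vartheta$, which is a nonanticipative functional of the Brownian increments after $s_j$. Using \eqref{reg} in the running reward, we get
\begin{equation}\label{guide}
y\le E\Big[V(s_{j+1},X'_{s_{j+1}})+\int\big(h(s,x,y,p)-p\vartheta_s\big)ds\Big]+C\tau r .
\end{equation}

\emph{Step 2. Linearization.} Let $(Y',Z',M')$ define $\cE_j(\xi)$, and put $z_s=p\sigma(s,x)$. Write
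\[
g(s,Y'_s,Z'_s)=g(s,Y'_s,z_s)+(Z'_s-z_s)\ell_s,
\]
with $\ell$ predictable and $|\ell|\le L$. Let $\widehat P$ be the Girsanov measure under which $d\widehat B_s=dB_s-\ell_s\,ds$ defines a Brownian motion on $[s_j,s_{j+1}]$, and let $\widehat E$ be its expectation. As $M'$ is orthogonal to $B$,
\begin{equation}\label{lin}
\cE_j(\xi)=\widehat E\Big[\xi+\int\big(g(s,Y'_s,z_s)-z_s\ell_s\big)ds\Big].
\end{equation}

\emph{Step 3. Coupling.} We drive the guide and its control by $\widehat B$, so that \eqref{guide} holds with $\widehat E$. The difference $\Delta=X'-X$ satisfies
\[
d\Delta_s=\big(\vartheta_s-b_s-\sigma(s,X_s)\ell_s\big)ds+\big(\sigma(s,X'_s)-\sigma(s,X_s)\big)d\widehat B_s,\qquad b_s=b(s,X_s,u_s,v_s).
\]
Since $|\Delta_{s_j}|\le Cr$, Gronwall's lemma gives $\widehat E|\Delta_s-\Delta_{s_j}|^2\le C\tau^2$. Hence
\[
\frac{\widehat E|\Delta_{s_{j+1}}|^2}{2r}\le\frac{|x'-x|^2}{2r}+\widehat E\int p\big(\vartheta_s-b_s-\sigma(s,X_s)\ell_s\big)ds+C\tau r .
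\]
We insert $\xi\ge V(s_{j+1},X'_{s_{j+1}})-|\Delta_{s_{j+1}}|^2/(2r)$ into \eqref{lin}. Using \eqref{guide} and $\widehat E|p\sigma(s,X_s)-z_s|\le Cr$, we obtain
\[
\cE_j(\xi)\ge V_j(x)+\widehat E\int\big(pb_s+g(s,Y'_s,z_s)-h(s,x,y,p)\big)ds-C\tau r .
\]
The integrand is bounded and $\|d\widehat P/dP-1\|_{L^2}\le Cr$, so $\widehat E$ can be replaced by $E$ at the cost $C\tau r$. By \eqref{reg} we have $\|\xi-y\|_{L^2}\le Cr$, and thus $\|Y'_s-y\|_{L^2}\le Cr$. So $(X_s,Y'_s)$ can be replaced by $(x,y)$ at the same cost. By Remark \ref{mixed} and the choice of $\mu_s$, the remaining expectation is at least $-2\tau r$. This proves \eqref{claim}.
\end{proof}

The exponent $1/2$ cannot be improved, even for deterministic dynamics.

\begin{proposition}\label{sharp}
Identify $\R^2$ with $\mathbb C$ and let $\mathbb D$ be the closed unit disc. Take $T=1$, $\sU=\{-1,1\}\times\mathbb D$, $\sV=\mathbb D$, $\sigma=0$, $f=0$ and
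\[
b\big((u_0,u_1),v\big)=u_1+(1+iu_0)v,\qquad\Phi(x)=\min(|x|,3).
\]
Then, for the uniform partition $\pi$ into $N\ge2$ intervals,
\[
W^\pi(0,0)-V(0,0)\ge\tfrac14|\pi|^{1/2}.
\]
\end{proposition}

\begin{proof}
The drift is affine in each player's control, so only the means of the mixed actions matter. Therefore
\[
H=\sup_{|u_0|\le1}\big(|p|-(1+u_0^2)^{1/2}|p|\big)=0,
\]
and $V(t,\cdot)=\Phi$. In particular, $V(0,0)=0$.

Let $\tau=1/N$. On $(t_{k-1},t_k]$ let Player 1 use $u_0=\epsilon:=\operatorname{sign}\zeta_{k,1}$ and $u_1=e$, where $e$ is a unit vector with $X_{t_{k-1}}=|X_{t_{k-1}}|e$. With $w=\int_{t_{k-1}}^{t_k}v_s\,ds$ we have
\[
X_{t_k}=(|X_{t_{k-1}}|+\tau)e+w+\epsilon\,iw,\qquad|w|\le\tau,
\]
and $\epsilon$ is independent of $(X_{t_{k-1}},w)$. Let $r=\sqrt\tau\le\pi/4$. Taking the scalar product with the unit vector $e\cos r-\epsilon\,ie\sin r$, we get
\[
E|X_{t_k}|\ge\cos r\,\big(E|X_{t_{k-1}}|+\tau\big)+(\cos r-\sin r)\,E\langle w,e\rangle\ge\cos r\,E|X_{t_{k-1}}|+\tau\sin r .
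\]
Since $\cos^Nr\ge(1-\tau/2)^N\ge1/2$ and $\sin r\ge r/2$, it follows that $E|X_1|\ge r/4$ for every control $v$. Finally $|X_1|\le1+\sqrt2$, so $\Phi(X_1)=|X_1|$.
\end{proof}

\begin{remark}
The example extends to every $d\ge2$ by adding constant coordinates. For such $d$, the best exponent in Theorem \ref{main} therefore lies between $1/(22(d+2))$ and $1/2$. We have not optimized the number $22$, and we do not know whether the exponent can be taken independent of the dimension when $\sigma$ is controlled.
\end{remark}

\end{document}
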